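# A short proof of Tikuisis's computation of the Cuntz semigroup of $C_0(X,A)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikuisis computed the Cuntz semigroup of the separable C\*-algebras $C_0(X,A)$ for which $A$ is simple, unital, $\mathcal Z$-stable and approximately subhomogeneous (ASH). We derive both halves of his computation from one patching lemma. The proof uses no inductive limit decomposition, no dimension theory and no traces on $A$. It applies to every separable, simple, stably finite, $\mathcal Z$-stable $A$.

## 1. Introduction

Let $A$ be a stably finite C\*-algebra, meaning that all matrix algebras over its unitization are finite. Put $D=A\otimes\mathcal K$, and regard the Murray–von Neumann semigroup $V(A)$ as a subsemigroup of the Cuntz semigroup $\mathrm{Cu}(A)$. Let $X$ be a locally compact Hausdorff space.

A **datum** on $X$ is a pair $(f,(q_p)_{p\in V(A)})$ of the following kind.

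- The map $f:X\to \mathrm{Cu}(A)$ is lower semicontinuous: $\{x: s\ll f(x)\}$ is open for every $s\in\mathrm{Cu}(A)$.
- Each $q_p$ is a continuous map from $f^{-1}(p)$ to the projections of class $p$ in $D$. Two choices of $q_p$ are identified if they are Murray–von Neumann equivalent in $C(K,D)$ for every compact $K\subseteq f^{-1}(p)$.

We write $(f,(q_p))\le(f',(q'_p))$ if $f\le f'$ pointwise and, for each $p$, the restrictions of $q_p$ and $q'_p$ to $f^{-1}(p)\cap f'^{-1}(p)$ are identified in the same sense. The sum of the two data has function $f+f'$, and has projection $q_{p}\oplus q'_{p'}$ on $f^{-1}(p)\cap f'^{-1}(p')$. We check in Section 6 that this is again a datum.

For $a\in C_0(X,D)_+$, let $\Phi(a)$ consist of the function $f_a(x)=[a(x)]$ and the support projections $q^a(x)=\chi_{(0,\infty)}(a(x))$ on the sets $f_a^{-1}(p)$.

**Theorem.** *Let $A$ be a separable, simple, stably finite, $\mathcal Z$-stable C\*-algebra, and let $X$ be a second countable, locally compact Hausdorff space. Then $[a]\mapsto\Phi(a)$ is an isomorphism of ordered semigroups from $\mathrm{Cu}(C_0(X,A))$ onto the set of all data on $X$.*

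Unital ASH algebras are stably finite, so this contains Tikuisis's theorem [T, Theorem 1.1]. Separability is also assumed in [T]; see its abstract and introduction.

### Previous work

To my knowledge, [T] contains the only earlier proof for arbitrary $X$. It approximates $X$ by finite-dimensional spaces, and $A$ by recursive subhomogeneous algebras with slow dimension growth. It then applies, cell by cell, a relative embedding theorem for Hilbert modules due to Robert and Tikuisis [RT]. For surjectivity it also proves Riesz interpolation for $\mathrm{Cu}(A)$, using the tracial description of $\mathrm{Cu}(A)$ and Edwards' separation theorem.

Other computations restrict the space:

- $A=\mathbb C$ and $\dim X\le3$ [RT];
- $\dim X\le1$, with $A$ of stable rank one and $K_1(I)=0$ for all ideals $I$ [APS];
- $X=\mathbb T$, with $A$ simple and of stable rank one [ADPS].

More recently, Ouseph and Toms proved that noncompact Cuntz classes in unital simple $\mathcal Z$-stable algebras are contractible [OT]. Seth and Vilalta proved that $C(X,A)$ is pure when $A$ is simple and pure [SV].

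### What is new

The proof below uses none of the results just listed. It also removes the hypotheses that $A$ be ASH and unital; $A$ need not even be exact.

The new ingredient is the patching lemma, Lemma 3. Inside $C(X,\mathcal Z)$, a partition of unity on $X$ can be replaced by pairwise *orthogonal* elements, at the cost of a thin seam. Orthogonality lets us add local Cuntz comparisons without loss. Wherever those comparisons are strict, their remainders absorb the seam. Patching copies of one element shows that $\Phi$ is an order embedding. Patching local models shows that $\Phi$ is onto.

The invariant $\Phi$, and the idea of isolating the set where two classes agree, come from [T]. Lemmas 1 and 4 are versions of observations made there, and are proved here in full. Orthogonal approximate partitions of unity with tracially small defect were used by Tikuisis and Winter [TW] to bound decomposition rank. Comparing elements by tensoring them with pieces of $\mathcal Z$ goes back to Rørdam [R2].

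## 2. Preliminaries

### Cuntz comparison

Write $a_\varepsilon=(a-\varepsilon)_+$, and write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence. We use the following basic rules freely; see [R1, CEI] or the survey [GP].

- If $\|a-b\|<\varepsilon$, then $a_\varepsilon\precsim b$.
- If $a$ lies in the hereditary subalgebra generated by $b$, then $a\precsim b$. If $a$ lies in the closed ideal generated by $b$, then for each $\varepsilon>0$ there is $k$ with $[a_\varepsilon]\le k[b]$.
- We have $[a+b]\le[a]+[b]$, with equality if $ab=0$. On projections, $\precsim$ is Murray–von Neumann subequivalence.
- Increasing sequences of classes have suprema, and \*-homomorphisms preserve them. We have $[a]=\sup_{\varepsilon>0}[a_\varepsilon]$.
- We have $s\ll[a]$ if and only if $s\le[a_\varepsilon]$ for some $\varepsilon>0$. The relation $\ll$ is additive.

A class $s$ is *compact* if $s\ll s$. We need two further standard facts.

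**(C1)** [BC, Theorem 3.5] *For $w\in D_+$, the following are equivalent: $[w]$ is compact; $[w]\in V(A)$; the spectrum of $w$ misses $(0,\eta]$ for some $\eta>0$.*

**(C2)** [RW, Section 7] *If $a\precsim b$ in a C\*-algebra $B$ and $\varepsilon>0$, there is $r\in B_+$ with*
$$[a_\varepsilon]+[r]\le[b]\le[a]+[r].$$

To see (C2), choose $v$ with $v^*v=a_{\varepsilon/2}$ and $c:=vv^*\in\overline{bBb}$. Put $u=\min(1,2c/\varepsilon)$ and $r=(1-u)b(1-u)$. Then $r$ and $c_{\varepsilon/2}\sim a_\varepsilon$ are orthogonal elements of $\overline{bBb}$. Also $b\le 2ubu+2r$ and $ubu\precsim a$.

### Reduction to compact spaces

Let $X^+=X\cup\{\infty\}$ be the one-point compactification. Since $C_0(X,D)$ is an ideal in $C(X^+,D)$, its Cuntz semigroup is the ordered subsemigroup of classes vanishing at $\infty$. Likewise, data on $X$ are exactly data on $X^+$ with $f(\infty)=0$. It therefore suffices to prove the theorem for $X^+$.

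**From now on, $X$ is compact and metrizable, and $A$ is as in the theorem.**

For closed $F\subseteq X$, a relation holds *over $F$* if it holds for the restrictions in $C(F,D)$. Let $a,b\in C(X,D)_+$, and suppose that $a\precsim b$ over $F$.

**(L1)** *For every $\varepsilon>0$ there is an open $U\supseteq F$ with $a_\varepsilon\precsim b$ over $\overline U$.*

**(L2)** *If $a$ vanishes off $F$, then $a\precsim b$ over $X$.*

Indeed, restriction to $F$ is surjective, so there are $v_k\in C(X,D)$ with $v_kbv_k^*\to a$ uniformly on $F$. For large $k$, the inequality $\|v_kbv_k^*-a\|<\varepsilon$ holds on a closed neighbourhood of $F$, which gives (L1). In (L2), we have $a^{1/2}v_kbv_k^*a^{1/2}\to a^2\sim a$ uniformly on $X$.

### The Jiang–Su algebra

We use three facts about $\mathcal Z$.

**(Z1)** [R2, Theorem 2.1 and Corollary 4.6] *There is $h\in\mathcal Z_+$ with spectrum $[0,1]$ and the following property. If $z\in C([0,1])_+$ and $\{z>0\}$ has Lebesgue measure less than $1/M$, then $M[z(h)]\le[1]$.*

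Here $h$ is chosen to have Lebesgue spectral distribution under the unique trace. The inequality is then strict comparison in $M_M(\mathcal Z)$.

**(Z2)** [R2, Theorem 4.5] *The Cuntz semigroup of any $\mathcal Z$-stable C\*-algebra is almost unperforated: $(k+1)s\le kt$ implies $s\le t$.*

**(Z3)** *There is an isomorphism $\theta:D\otimes\mathcal Z\to D$ such that $w\mapsto\theta(w\otimes1)$ is a point-norm limit of conjugations by multiplier unitaries.*

This follows from $D\cong D\otimes\mathcal Z$, since $\mathcal Z\otimes\mathcal Z\cong\mathcal Z$ and every unital endomorphism of $\mathcal Z$ is approximately inner [JS].

For $a\in C(X,D)_+$ and $e\in C(X,\mathcal Z)_+$, we write $a\otimes e$ for the element $x\mapsto\theta(a(x)\otimes e(x))$ of $C(X,D)_+$. The class $[a\otimes e]$ is additive and order preserving in each of $[a]$ and $[e]$, as one sees by tensoring the elements that implement a subequivalence. The convergence in (Z3) is uniform on compact sets, so $a\otimes 1\sim a$. Consequently
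$$a\otimes e\precsim a,\qquad\text{and}\qquad a\otimes e\sim a\ \text{ if $e$ is invertible.}\tag{1}$$

If $w\in D_+$ and $z\in\mathcal Z_+$ has spectrum $[0,\|z\|]$, then $w\otimes z$ has spectrum $[0,\|w\|\|z\|]$. By (C1), an element with a nonzero orthogonal summand of this form has noncompact class.

### The invariant

If $f:X\to\mathrm{Cu}(A)$ is lower semicontinuous, then
$$\{f\le s\}\text{ is closed for } s\in\mathrm{Cu}(A),\qquad \{f\ge p\}\text{ is open for } p\in V(A).\tag{2}$$
For the first claim, if $f(y)\not\le s$, choose $s'\ll f(y)$ with $s'\not\le s$; then $s'\ll f$ near $y$. The second holds because $p\ll p$.

Finiteness of $D$ gives the following.

**(F)** *If $q\precsim q'$ are projections in $C(K,D)$ and $[q(x)]=[q'(x)]$ for all $x$, then $q$ and $q'$ are Murray–von Neumann equivalent.*

Indeed, if $v^*v=q$ and $vv^*\le q'$, then $vv^*=q'$ at every point.

**Lemma 1.** *Let $a\in C(X,D)_+$. Then $\Phi(a)$ is a datum, and $a\sim q^a$ over every compact subset of $f_a^{-1}(p)$, for $p\in V(A)$. If $a\precsim b$, then $\Phi(a)\le\Phi(b)$.*

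*Proof.* If $s\ll[a(y)]$, then $s\ll[a_\varepsilon(y)]$ for some $\varepsilon>0$, and $a_\varepsilon(y)\precsim a(x)$ for $x$ near $y$. So $f_a$ is lower semicontinuous.

Suppose $f_a(y)=p\in V(A)$, and choose $\eta$ for $a(y)$ as in (C1). For $x$ near $y$, the projection $P(x)=\chi_{(\eta,\infty)}(a(x))$ depends continuously on $x$ and has class $p$. If also $f_a(x)=p$, then $P(x)\le q^a(x)$, and finiteness forces equality. Thus, near $y$ in $f_a^{-1}(p)$, the map $q^a$ is continuous and $\eta q^a\le a\le\|a\|q^a$. This gives $a\sim q^a$ over compact subsets. The last assertion now follows from (F). ∎

## 3. Patching

In this section, fix an open cover $U_0,\dots,U_n$ of $X$ and a closed set $Y\subseteq U_0$. Put $N=2(n+1)$.

**Lemma 2.** *There are pairwise orthogonal $e_0,\dots,e_n\in C(X,\mathcal Z)_+$ and a closed set $L\subseteq X$, disjoint from $Y$, with the following properties.*

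*(a) Each $e_j$ vanishes off $U_j$, and $e=\sum_j e_j$ vanishes nowhere.*

*(b) For each $x$, either $e_0(x)$ is invertible and the other $e_j(x)$ are zero, or every $e_j(x)$ has spectrum $[0,\|e_j(x)\|]$.*

*(c) For every integer $M\ge1$ there is $g\in C(X,\mathcal Z)_+$, vanishing off $L$, such that $e+g$ is invertible and $M[g]\le N[1]$.*

*Proof.* Choose a partition of unity $(\psi_j)$ subordinate to $(U_j)$ with $\psi_0=1$ on $Y$. Put
$$t_j=3(\psi_0+\dots+\psi_j),\qquad L=\{t_0\le2\}.$$
Using $h$ from (Z1), regard $C(X\times[0,1])$ as a unital subalgebra of $C(X,\mathcal Z)$. Cut $X\times[0,1]$ along the graphs of the $t_j$, by setting
$$e_0(x,\lambda)=(t_0(x)-\lambda)_+,\qquad e_j(x,\lambda)=(\lambda-t_{j-1}(x))_+\,(t_j(x)-\lambda)_+\quad(j\ge1).$$
These functions are pairwise orthogonal, and $e_j(x,\cdot)=0$ when $\psi_j(x)=0$. Since $t_n=3$, their sum vanishes only on the graphs $\lambda=t_j(x)$. This proves (a).

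If $t_0(x)>1$, the first alternative in (b) holds. Otherwise every $e_j(x,\cdot)$ vanishes at $t_0(x)\in[0,1]$, and the second holds.

For (c), put $\delta=1/(5M)$ and cover the graphs by thin strips:
$$g_j(x,\lambda)=(\delta-|\lambda-t_j(x)|)_+,\qquad g=g_0+\dots+g_n.$$
Then $e+g$ is strictly positive on $X\times[0,1]$, and $g$ vanishes off $L$. It remains to show that $M[g_j]\le2[1]$ for each $j$. For $i\in\mathbb Z$, put
$$\varphi_i(x)=(\delta-|t_j(x)-i\delta|)_+,\qquad z_i(\lambda)=(2\delta-|\lambda-i\delta|)_+.$$
The finite sum $\sum_i\varphi_iz_i$ is positive wherever $g_j$ is, so it Cuntz dominates $g_j$. Since $4\delta<1/M$, (Z1) gives $M[z_i]\le[1]$. The $\varphi_i$ with $i$ even are pairwise orthogonal, as are those with $i$ odd. Hence, in $\mathrm{Cu}(C(X,\mathcal Z))$,
$$M[g_j]\le\sum_iM[\varphi_iz_i]\le\sum_i[\varphi_i1]\le2[1].\qquad∎$$

**Lemma 3 (patching).** *Let $e_0,\dots,e_n$ be as in Lemma 2. Suppose that $a,c_0,\dots,c_n\in C(X,D)_+$ satisfy, for each $j$,*
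$$a\precsim c_j\ \text{ over }\overline{U_j},\qquad [a(x)]\ne[c_j(x)]\ \text{ for all }x\in U_j\setminus Y.$$
*Then $a\precsim\sum_jc_j\otimes e_j$.*

*Proof.* Fix $\varepsilon>0$. Apply (C2) over $\overline{U_j}$ and extend the remainder to $X$. This gives $r_j\in C(X,D)_+$ with
$$[a_\varepsilon]+[r_j]\le[c_j]\le[a]+[r_j]\quad\text{over }\overline{U_j}.$$
By the first inequality and (L2),
$$[a_\varepsilon\otimes e_j]+[r_j\otimes e_j]\le[c_j\otimes e_j]\quad\text{over }X.\tag{3}$$
By the second inequality and the hypothesis, $r_j(x)\neq0$ for $x\in U_j\setminus Y$. So Lemma 2(a) shows that $r=\sum_jr_j\otimes e_j$ vanishes nowhere on $L$. Since $D$ is simple, $r|_L$ is full in $C(L,D)$. Thus $[a_\varepsilon]\le k[r]$ over $L$ for some $k\ge1$.

Take $g$ from Lemma 2(c) with $M=Nk+1$. Over $L$,
$$(Nk+1)[a_\varepsilon\otimes g]\le N[a_\varepsilon]\le Nk[r].$$
By (Z2), $a_\varepsilon\otimes g\precsim r$ over $L$. By (L2), this holds over $X$. Now (1), (3) and orthogonality give
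$$[a_\varepsilon]=[a_\varepsilon\otimes(e+g)]\le\sum_j[a_\varepsilon\otimes e_j]+[r]\le\sum_j[c_j\otimes e_j]=\Big[\sum_jc_j\otimes e_j\Big].$$
Since $\varepsilon$ was arbitrary, the lemma follows. ∎

## 4. Comparison

Let $f:X\to\mathrm{Cu}(A)$ be lower semicontinuous, let $a\in C(X,D)_+$ satisfy $f_a\le f$, and let $\varepsilon>0$. Define the *contact set*
$$Y(a,\varepsilon,f)=\overline{\{x:[a_\varepsilon(x)]=f(x)\}}.$$

**Lemma 4.** *The contact set is a finite disjoint union of compact sets, on each of which $f_a$ and $f$ equal the same constant element of $V(A)$.*

*Proof.* Let $C=\{x:[a_\varepsilon(x)]=f(x)\}$, and fix $y\in\overline C$. Put $s=[a_{\varepsilon/2}(y)]$ and $W=\{x:\|a(x)-a(y)\|<\varepsilon/2\}$. For $x\in W$,
$$[a_\varepsilon(x)]\le s\le[a(x)]\le f(x).$$
So $f=s$ on $W\cap C$. By (2), $f\le s$ on $W\cap\overline C$, and therefore $f_a=f=s$ there. At $y$ this gives $s\ll[a(y)]=s$, so $s\in V(A)$. Thus $f_a=f$ is locally constant and $V(A)$-valued on the compact set $\overline C$. ∎

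**Proposition 5.** *If $a,b\in C(X,D)_+$ and $\Phi(a)\le\Phi(b)$, then $a\precsim b$.*

*Proof.* Fix $\varepsilon>0$ and let $Y=Y(a,\varepsilon,f_b)$. By Lemmas 1 and 4 and the hypothesis, $a\sim b$ over $Y$. Also $a\precsim b$ over each point of $X$.

By (L1) and compactness, there is an open cover $U_0,\dots,U_n$ with $Y\subseteq U_0$ and $a_\varepsilon\precsim b$ over each $\overline{U_j}$. Off $Y$ we have $[a_\varepsilon(x)]\ne[b(x)]$. Lemma 3 and (1) give
$$a_\varepsilon\precsim\sum_jb\otimes e_j=b\otimes e\precsim b.$$
Let $\varepsilon\to0$. ∎

## 5. Realization

Fix a datum $d=(f,(q_p))$ and write $X_p=f^{-1}(p)$. Call $a\in C(X,D)_+$ a *minorant* if $\Phi(a)\le d$. By Lemma 1 and (F), this means that

- $f_a\le f$, and
- $a\sim q_p$ over every compact set on which $f_a=f=p\in V(A)$.

The second condition is automatic for $p=0$. We will realize $d$ as the supremum of its minorants. We first construct a model for each $X_p$.

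**Lemma 6.** *For every $p\in V(A)$ there is a minorant $m_p$ such that $[m_p(x)]=p$ when $f(x)=p$, and $[m_p(x)]$ is noncompact when $f(x)>p$.*

*Proof.* By (2), the sets $O=\{f\ge p\}$ and $W=\{f>p\}$ are open, and $X_p=O\setminus W$.

*Extending the projection.* By the vector-valued Tietze theorem [D], $q_p$ extends to a continuous self-adjoint map $w:O\to D$. On some open set $O'$ with $X_p\subseteq O'\subseteq O$, the projection $P(x)=\chi_{(1/2,\infty)}(w(x))$ is continuous and has class $p$. Choose $\varphi\in C(X)_+$ with $\{\varphi>0\}=O'$. Then $\varphi P$, extended by zero, belongs to $C(X,D)_+$.

*Adding a small summand on $W$.* We construct $r\in C(X,D)_+$ that is nonzero exactly on $W$ and satisfies $p+[r(x)]\le f(x)$ there. If $W$ is empty, take $r=0$.

For $y\in W$, (C2) applied to a projection of class $p$ gives $f(y)=p+s$ with $s\ne0$. Choose $0\ne z\in D_+$ with $[z]\ll s$. Then $p+[z]\ll f(y)$, so $p+[z]\le f$ near $y$. By second countability, there are open sets $W_1,W_2,\dots$ with union $W$, and nonzero $z_i\in D_+$, such that $p+[z_i]\le f$ on $W_i$.

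We may assume that $\|z_i\|=1$ and $z_{i+1}\in\overline{z_iDz_i}$ for all $i$. To arrange this, successively replace $z_{i+1}$ by a normalized nonzero element $z_ivz_{i+1}v^*z_i$. A suitable $v\in D$ exists by simplicity, and the replacement can only decrease $[z_{i+1}]$.

Choose continuous $\varphi_i:X\to[0,1]$ with $\{\varphi_i>0\}=W_i$, and put $r=\sum_i2^{-i}\varphi_iz_i$. If $x\in W$ and $i$ is the least index with $x\in W_i$, then $0\ne r(x)\in\overline{z_iDz_i}$. Hence $p+[r(x)]\le f(x)$, as required.

Now put
$$m_p=\varphi P\oplus(r\otimes h).$$
This vanishes off $O$ and equals $\varphi q_p\oplus0$ on $X_p$. At $x\in W$, its class is at most $f(x)$, and is noncompact because of the summand $r(x)\otimes h$. So $m_p$ is a minorant with the stated properties. ∎

**Lemma 7.** *If $a$ and $b$ are minorants and $\varepsilon>0$, there is a minorant $c$ with $a_{2\varepsilon}\precsim c$ and $b_{2\varepsilon}\precsim c$.*

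*Proof.* Let $Y=Y(a,\varepsilon,f)\cup Y(b,\varepsilon,f)$. We will choose $U_j$ and $c_j$ so that Lemma 3 applies to both $a_{2\varepsilon}$ and $b_{2\varepsilon}$, and so that $[c_j(x)]\le f(x)$ on $U_j$.

*Near $Y$.* By Lemma 4, the sets $Y_p=Y\cap X_p$ are compact and cover $Y$, and only finitely many are nonempty. After restriction to $Y_p$, we have $\Phi(a),\Phi(b)\le d=\Phi(m_p)$. Proposition 5, applied to the space $Y_p$, gives $a,b\precsim m_p$ over $Y_p$.

For the nonempty $Y_p$, use (L1) to choose open sets $N_p$ with pairwise disjoint closures such that
$$Y_p\subseteq N_p\subseteq\{f\ge p\},\qquad a_\varepsilon,b_\varepsilon\precsim m_p\ \text{ over }\overline{N_p}.$$
Let $U_0=\bigcup_pN_p$, and choose $c_0\in C(X,D)_+$ equal to $m_p$ on each $\overline{N_p}$.

To check strictness off $Y$, suppose that $x\in N_p$ and $[a_{2\varepsilon}(x)]=[m_p(x)]$. Since
$$[a_{2\varepsilon}(x)]\ll[a_\varepsilon(x)]\le[m_p(x)],$$
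these three classes are equal and compact. Lemma 6 then gives $f(x)=p=[a_\varepsilon(x)]$, so $x\in Y$. The same argument applies to $b$.

*Away from $Y$.* Let $y\notin Y$. The classes $[a_\varepsilon(y)]$ and $[b_\varepsilon(y)]$ are $\ll f(y)$ and differ from $f(y)$. Write $f(y)=[w]$. For all sufficiently small $\eta>0$, the element $z=w_\eta$ satisfies
$$[a_\varepsilon(y)],\,[b_\varepsilon(y)]<[z]\ll f(y).$$
Choose an open $U\ni y$ such that on $\overline U$ we have $[z]\le f$, $\|a-a(y)\|<\varepsilon$ and $\|b-b(y)\|<\varepsilon$. Regarding elements of $D$ as constant functions, we get
$$a_{2\varepsilon}\precsim a_\varepsilon(y)\precsim z\quad\text{over }\overline U.$$
In particular, $[a_{2\varepsilon}(x)]\le[a_\varepsilon(y)]<[z]$ on $U$. The same holds for $b$.

Finitely many such sets $U_1,\dots,U_n$ cover $X\setminus U_0$. Let $c_1,\dots,c_n$ be the corresponding constants $z$.

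*Patching.* Take $e_j$ from Lemma 2 and put $c=\sum_jc_j\otimes e_j$. Lemma 3 gives $a_{2\varepsilon},b_{2\varepsilon}\precsim c$. It remains to check that $c$ is a minorant.

Let $x\in X$ and write $f(x)=[w]$. We have $c_j(x)\precsim w$ whenever $e_j(x)\ne0$, so
$$[c(x)]\le\sum_j[w\otimes e_j(x)]=[w\otimes e(x)]\le f(x).$$

Now let $K$ be a compact set on which $f_c=f=p\in V(A)\setminus\{0\}$. Under the second alternative of Lemma 2(b), the class $[c(x)]$ is zero or noncompact. So the first alternative holds throughout $K$. Hence $K\subseteq U_0$, and $c=c_0\otimes e_0\sim c_0$ over $K$. On each of the finitely many disjoint compact pieces $K\cap\overline{N_{p'}}$, the element $c_0$ equals the minorant $m_{p'}$. Therefore $c\sim q_p$ over $K$. ∎

**Proposition 8.** *There is $b\in C(X,D)_+$ with $\Phi(b)=d$.*

*Proof.* Let
$$\Sigma=\{[a_\varepsilon]: a\text{ is a minorant and }\varepsilon>0\}.$$
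Equivalently, $\Sigma$ consists of the classes that are $\ll$ the class of some minorant. Since $[a_{3\varepsilon}]\ll[a_{2\varepsilon}]$, Lemma 7 shows that $\Sigma$ is upward directed.

By separability, the set of minorants has a dense sequence $(a^{(i)})$. The countably many classes $[a^{(i)}_{1/k}]$ are cofinal in $\Sigma$, because $a_\varepsilon\precsim a^{(i)}_{1/k}$ whenever $\|a-a^{(i)}\|+1/k<\varepsilon$. So $\Sigma$ has an increasing cofinal sequence. Let $[b]$ be its supremum. Then $b$ Cuntz dominates every minorant. Also $f_b\le f$, since point evaluations preserve suprema.

Next we show that $f_b(x)\ge f(x)$ for each $x$. If $f(x)=p\in V(A)$, this follows from $m_p\precsim b$.

Otherwise, let $[z]\ll f(x)$. Then $[z]\ne f(x)$, so $x$ belongs to
$$G=\{[z]\ll f\}\setminus\{f\le[z]\},$$
which is open by (2). Choose $\varphi\in C(X)_+$ with $\{\varphi>0\}=G$. The pointwise class of $\varphi z$ is at most $f$, with equality only where both are zero. So $\varphi z$ is a minorant, and $[z]\le f_b(x)$. Taking the supremum over $[z]$ gives $f(x)\le f_b(x)$. Thus $f_b=f$.

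Finally, over any compact $K\subseteq X_p$ we have
$$q_p\sim m_p\precsim b\sim q^b.$$
By (F), $q_p$ and $q^b$ are Murray–von Neumann equivalent over $K$. Hence $\Phi(b)=d$. ∎

## 6. Proof of the theorem

By Lemma 1 and Propositions 5 and 8, $\Phi$ induces an order isomorphism from $\mathrm{Cu}(C(X,A))$ onto the set of data. Only addition remains.

Let $a,b\in C(X,D)_+$ and $p\in V(A)$. Clearly $f_{a\oplus b}=f_a+f_b$. On $S=f_{a\oplus b}^{-1}(p)$, the spectral criterion in (C1) shows that $f_a$ and $f_b$ take values in $V(A)$, and
$$q^{a\oplus b}=q^a\oplus q^b.$$
This map is continuous on $S$ by Lemma 1, so both of its diagonal blocks are continuous. Hence $f_a$ and $f_b$ are locally constant on $S$. The sets $f_a^{-1}(p')\cap f_b^{-1}(p'')$ with $p'+p''=p$ therefore partition $S$ into relatively clopen pieces, and each compact subset of $S$ meets only finitely many of them.

It follows that the sum $\Phi(a)+\Phi(b)$ described in Section 1 is a datum, does not depend on the chosen representatives, and equals $\Phi(a\oplus b)$. Since $\Phi$ is onto, this covers all pairs of data. The reduction in Section 2 now gives the theorem for locally compact $X$. ∎

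## References

[ADPS] R. Antoine, M. Dadarlat, F. Perera and L. Santiago, *Recovering the Elliott invariant from the Cuntz semigroup*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1109.5803.

[APS] R. Antoine, F. Perera and L. Santiago, *Pullbacks, $C(X)$-algebras, and their Cuntz semigroup*, J. Funct. Anal. 260 (2011); arXiv:1101.4776.

[BC] N. P. Brown and A. Ciuperca, *Isomorphism of Hilbert modules over stably finite C\*-algebras*, J. Funct. Anal. 257 (2009), 332–339.

[CEI] K. T. Coward, G. A. Elliott and C. Ivanescu, *The Cuntz semigroup as an invariant for C\*-algebras*, J. Reine Angew. Math. 623 (2008), 161–193.

[D] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.

[GP] E. Gardella and F. Perera, *The modern theory of Cuntz semigroups of C\*-algebras*, EMS Surv. Math. Sci. 13 (2026), 133–214.

[JS] X. Jiang and H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999), 359–413.

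[OT] C. Ouseph and A. S. Toms, *Contractible Cuntz classes in $\mathcal Z$-stable C\*-algebras*, arXiv:2412.12366.

[RT] L. Robert and A. Tikuisis, *Hilbert C\*-modules over a commutative C\*-algebra*, Proc. Lond. Math. Soc. 102 (2011); arXiv:0910.2967.

[R1] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992), 255–269.

[R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004), 1065–1084.

[RW] M. Rørdam and W. Winter, *The Jiang–Su algebra revisited*, J. Reine Angew. Math. 642 (2010), 129–155.

[SV] A. Seth and E. Vilalta, *Continuous functions over a pure C\*-algebra*, arXiv:2602.14809.

[T] A. Tikuisis, *The Cuntz semigroup of continuous functions into certain simple C\*-algebras*, Internat. J. Math. 22 (2011); arXiv:1007.2927.

[TW] A. Tikuisis and W. Winter, *Decomposition rank of $\mathcal Z$-stable C\*-algebras*, Anal. PDE 7 (2014); arXiv:1210.1386.
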